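# Weak Néron models of quotient singularities: all tame quotients, and the exact threshold in the wild case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartmann constructed a canonical smoothening of the quotient of a smooth model by a tame Galois group. She used it to read off rational points and the motivic Serre invariant from the fixed locus. We construct the canonical smoothening for every model with tame quotient singularities, and show that her theorem fails for every wild extension. We then extend her criterion for rational points and her formula for the Serre invariant to arbitrary finite Galois extensions. The fixed locus is replaced by the fixed locus on jets, of an order determined by the largest upper ramification break. This order is optimal for every extension.

## 1. Known results and new results

### 1.1 Setting

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$, and algebraically closed residue field $k$ of characteristic $p\ge0$. A *model* is a flat separated $R$-scheme $\mathcal X$ of finite type with smooth generic fibre $X$. An *unramified extension* $\tilde R$ is a discrete valuation ring containing $R$ in which $\pi$ is a uniformizer.

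A *smoothening* of $\mathcal X$ is a morphism $\mathcal N\to\mathcal X$ from a smooth model that is an isomorphism on generic fibres and is bijective on $\tilde R$-points for all $\tilde R$. Smoothenings exist [BLR, 3.1/3 and 3.6/6], but are not unique.

A *universal smoothening* is a morphism $\Phi:\mathcal Z\to\mathcal X$ from a smooth algebraic space of finite type over $R$ such that
$$\mathcal Z(V)\xrightarrow{\ \sim\ }\mathcal X(V)\quad\text{for every smooth $R$-scheme }V.$$
It is unique up to unique isomorphism, and $\mathcal Z_K=X$.

The *Serre invariant* of $\mathcal X$ is
$$S(\mathcal X)=[\mathcal N_k]\in\mathbf K:=K_0^R(\mathrm{Var}_k)/(\mathbb L-1).$$
Here $K_0^R$ is the Grothendieck ring of varieties, taken modulo universal homeomorphisms if $R$ has mixed characteristic. The class $S(\mathcal X)$ is the motivic Serre invariant of the rigid generic fibre of the $\pi$-adic completion of $\mathcal X$, so it depends only on that completion [LS, §4.5; NS].

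Let $L/K$ be a Galois extension of degree $e>1$, with group $G$, ring of integers $O$, uniformizer $t$, and valuation $v$ normalized by $v(t)=1$. A *smooth $G$-model* is a smooth separated $O$-scheme $Y$ of finite type and pure relative dimension, with a semilinear $G$-action, which is covered by $G$-stable affine opens. Then $Y/G$ is a model of $X=Y_L/G$.

If $V$ is smooth over $R$, or $V=\operatorname{Spec}\tilde R$, then
$$(Y/G)(V)=Y(V\otimes_RO)^G.\tag{1}$$
Indeed, a map $V\to Y/G$ gives an equivariant map $V_L\to Y_L$. This extends to $V\otimes O$, because $V\otimes O$ is normal and $Y\to Y/G$ is finite. For the inverse, take quotients.

If $Y$ is a weak Néron model of $X_L$, then $(Y/G)(R)=X(K)$ and $S(Y/G)$ is the usual motivic Serre invariant $S(X)$. Such a $Y$ exists for every smooth proper variety $X$ and every $L/K$ [H, Theorem 2.9].

### 1.2 What was known

For **tame** $L/K$, Hartmann [H], building on Edixhoven [E], proved the following.

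* **Main theorem** (Theorem 3.1). There is a smooth model $\mathcal Z\to Y/G$, bijective on $R$-points, through which every dominant map from a smooth integral $R$-scheme factors uniquely.
* **Rational points** (Corollary 4.4). $(Y/G)(R)\neq\emptyset$ if and only if $Y^G\ne\emptyset$.
* **Serre invariant** (Theorem 5.2). $S(X)=[Y^G]$ if $X$ is proper and $Y$ is a weak Néron model.

She asked what happens in the wild case (Remark 4.2). The best further results I know are these.

* Edixhoven's construction of $\mathcal Z$ can be singular in the wild case [E, Example 4.3]. Poiret [P] studies tame base change of Néron models over higher-dimensional bases.
* In relative dimension one, the smooth locus of the minimal desingularization has Hartmann's mapping property (Liu–Tong [LT, §3]).
* Without tameness, Liu and Lu [LL, §8] deduce from Elkik's theorem that points fixed to high order approximate fixed points, with constants depending on the model. They give explicit constants for abelian varieties. They remark that for smooth models there are probably bounds depending only on the different.

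### 1.3 What is new

A model has *tame quotient singularities* if it has an étale cover by schemes $U/H$, where $U$ is a regular affine flat $R$-scheme of finite type and $H$ is a finite group of $R$-automorphisms of order invertible in $R$.

**Theorem A.** *Every model $\mathcal X$ with tame quotient singularities has a universal smoothening $\mathcal Z$. If the groups $H$ are abelian, then $\mathcal Z$ is separated. If moreover the cover is a Zariski cover and each $H$ acts freely on $U_K$, then $\mathcal Z$ is a scheme.*

Hartmann's main theorem is the special case of the last assertion in which $U$ is open in $Y$ and $H$ is the cyclic group $G$. In Theorem A the group need not be cyclic or come from an extension of $K$, and no normalized base change of $\mathcal X$ need be smooth. For proper $\mathcal X$ we get $\mathcal Z(R)=X(K)$. The special fibre is described in (3) below. I do not claim separatedness for nonabelian groups.

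Now let $L/K$ be arbitrary. Put
$$\delta=\sum_{g\ne1}\bigl(v(gt-t)-1\bigr),\qquad m=\max_{g\neq1}\bigl(v(gt-t)-1\bigr),\qquad c=\delta+m .$$
In terms of lower ramification groups, $c=\sum_{i=1}^m|G_i|$. So **$c/e$ is the largest upper ramification break** in Serre's numbering, and $c=0$ exactly when $L/K$ is tame.

Let $\mathrm{Gr}_n(Y)$ be the Greenberg transform whose $k$-points are $Y(O/t^n)$, and put
$$F_n(Y)=\mathrm{Gr}_n(Y)^G .$$
In the tame case $F_1(Y)=Y^G$.

**Theorem B.** *Let $L/K$ be any finite Galois extension, $Y$ a smooth $G$-model, and $n>c$.*

1. *Every point of $Y(O/t^n)^G$ is congruent modulo $t^{n-\delta}$ to a point of $Y(O)^G$.*
2. *Suppose two affine smooth $G$-models are equivariantly isomorphic modulo $t^n$. Then their completions are equivariantly isomorphic, and the completions of their quotients are isomorphic.*
3. *$S(Y/G)=[F_n(Y)]$ in $\mathbf K$.*
4. *$(Y/G)(R)\ne\emptyset$ if and only if $F_{\max(c,1)}(Y)\neq\emptyset$.*

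For tame extensions, (3) and (4) recover Hartmann's results. Since $c\le2\delta$ and the different has valuation $\delta+e-1$, part (1) confirms the expectation of Liu and Lu in our setting.

**Theorem C.** *For every wild Galois extension $L/K$ there are integral smooth $G$-models with each of the following properties.*

1. *No smooth scheme or algebraic space over $Y/G$ has the properties in Hartmann's main theorem. In particular, $Y/G$ has no universal smoothening.*
2. *$F_{c-1}(Y)\neq\emptyset$, but $(Y/G)(R)=\emptyset$.*
3. *$S(Y/G)\ne[F_c(Y)]$.*

So the orders in B(3) and B(4) are optimal among smooth $G$-models, for each extension separately.

The proof of Theorem A combines Edixhoven's construction with the idea of twisted arcs from the McKay correspondence [DL]; compare [BV]. The threshold in Theorem B parallels the threshold in Fontaine's property $(P_m)$ [F, Y, SY], which concerns embeddings of $L$ into other fields.

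## 2. Proof of Theorem A

### Step 1: reduction to an action that is free on the generic fibre

Universal smoothenings are unique and pull back along étale maps. By étale descent for algebraic spaces, their existence is étale local on $\mathcal X$. So is the separatedness of $\Phi$. The generic fibre is its own universal smoothening. It therefore suffices to work on $U/H$ near the image of a point $u\in U(k)$.

We may replace $H$ by the stabilizer of $u$ [SGA1, V.2.2], and assume that $U$ is connected and the action is faithful. Let $H'$ be the normal subgroup generated by the inertia groups of prime divisors through $u$. It is generated by pseudo-reflections, so $U/H'$ is regular at the image of $u$ by Serre's theorem [S2].

After shrinking, $U/H'$ is regular and $U/H'\to U/H$ is étale in codimension one. By purity, this map is étale over the smooth generic fibre. Replace $(U,H)$ by $(U/H',H/H')$; an abelian group stays abelian.

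From now on, $\mathcal X=U/H$ and $U_K\to X$ is an $H$-torsor.

### Step 2: local coordinates

Let $u\in U(k)$, and let $\Delta\subset H$ be an abelian subgroup fixing $u$. By averaging, choose regular parameters $x_1,\dots,x_r$ of $\widehat{\mathcal O}_{U,u}$ that are eigenvectors for $\Delta$. Fix a set of representatives of $k$ in $R$ that contains $0$. There is a unique expansion
$$\pi=f(x)=\sum_\nu a_\nu x^\nu$$
with coefficients in this set.

Only $\Delta$-invariant monomials occur in $f$, by induction on the degree in the associated graded ring. We have $\widehat{\mathcal O}_{U,u}=R[[x]]/(f-\pi)$, because the right side is regular of dimension $r$ and surjects onto the left side. Moreover:

> $(*)$ If $1\ne h\in\Delta$, every monomial of $f$ involves a variable not fixed by $h$.

Indeed, the fixed scheme of $h$ is cut out by the variables that $h$ does not fix. Its complete local ring is thus regular, with the remaining variables as parameters. The fixed scheme has empty generic fibre, so $\pi$ is nilpotent in this ring, and hence zero. Uniqueness of expansions gives $(*)$.

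### Step 3: smooth charts

Put $d=|H|$ and $R'=R[\tau]/(\tau^d-\pi)$. The group $\Gamma$ of $d$-th roots of unity acts by $\tau\mapsto\zeta\tau$. Write $V'=V\otimes_RR'$. For a homomorphism $\rho:\Gamma\to H$, the functor
$$V\longmapsto\{\,w:V'\to U \text{ over }R\ \mid\ w\circ\zeta=\rho(\zeta)\circ w\ \text{ for all }\zeta\,\}\tag{2}$$
is represented by a closed subscheme of the affine scheme $\operatorname{Res}_{R'/R}(U_{R'})$. Its generic fibre is a twist of $U_K$, so it is finite étale and surjective over $X$.

For $\rho\neq1$, let $W_\rho$ be the schematic closure of this generic fibre. For $\rho=1$ the functor is $U$, and we let $W_1$ be the smooth locus of $U/R$. Every point of (2) with values in a smooth $V$ lies in $W_\rho$. This holds by flatness if $\rho\ne1$, and by regularity of $U$ if $\rho=1$ [LT, Corollary 3.2].

**Claim.** *Each $W_\rho$ is smooth over $R$.*

We may assume $\rho\ne1$. Take a $k$-point of (2), centred at $u\in U(k)$, and use Step 2 with $\Delta=\rho(\Gamma)$. Write $x_i\circ\rho(\zeta)=\zeta^{b_i}x_i$ with $0\le b_i<d$.

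For each monomial of $f$, the weight $\langle b,\nu\rangle$ is divisible by $d$, and it is positive by $(*)$. Hence
$$f(\tau^{b_1}y_1,\dots,\tau^{b_r}y_r)=\pi F(y),\qquad F\equiv f_\rho:=\sum_{\langle b,\nu\rangle=d}a_\nu y^\nu\pmod\pi .$$

Over an Artin local $R$-algebra with residue field $k$, the points of (2) centred at $u$ are given by $x_i=\tau^{b_i}y_i$. Here $y_i$ is nilpotent when $b_i=0$, and the only equation is $\pi(F(y)-1)=0$. So the complete local ring of (2) at our point is
$$R[[y-y^0]]\big/\bigl(\pi(F-1)\bigr),$$
where $y^0$ lifts the coordinates $\bar y$ of the point.

If $f_\rho(\bar y)\ne1$, this ring is killed by $\pi$, and the point does not lie on $W_\rho$. If $f_\rho(\bar y)=1$, Euler's identity gives
$$\sum_i b_i\,\bar y_i\,\partial_if_\rho(\bar y)=d\neq0\quad\text{in }k.$$
Then $R[[y-y^0]]/(F-1)$ is a power series ring over $R$. It is therefore the largest $\pi$-torsion-free quotient, which is the complete local ring of $W_\rho$. This proves the claim.

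### Step 4: gluing

The group $H$ acts on the quasi-affine scheme $W=\coprod_\rho W_\rho$ by $(\rho,w)\mapsto(h\rho h^{-1},h\circ w)$. Taking quotients of the universal map $W'\to U$ gives an $H$-invariant map $W\to\mathcal X$.

The fixed scheme in $W$ of any $h\ne1$ is smooth over $R$, since $W$ is smooth and $h$ has invertible order [E, Proposition 3.4]. Its generic fibre is empty, so it is empty. Thus $H$ acts freely and $\overline W=W/H$ is smooth.

The map $\overline W_K\to X$ is étale, separated and surjective. Therefore
$$\overline W\ \sqcup\ \bigl(\overline W_K\times_X\overline W_K\smallsetminus\text{diagonal}\bigr)$$
is an étale equivalence relation on $\overline W$. Its quotient $\mathcal Z$ is a smooth algebraic space of finite type with a map $\Phi:\mathcal Z\to\mathcal X$. It satisfies $\mathcal Z_K=X$ and $\mathcal Z_k=W_k/H$.

In particular, suppose $u\in U(k)$ has stabilizer $H_u\neq1$. Then $u\notin W_1$, and the fibre of $\Phi$ over the image of $u$ has $k$-points
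$$\Bigl(\ \coprod_{1\neq\rho:\Gamma\to H_u}\{\,y\in k^r:\ f_\rho(y)=1,\ y_i=0\text{ whenever }b_i=0\,\}\Bigr)\Big/H_u .\tag{3}$$
These Milnor fibres of weighted homogeneous polynomials replace the affine spaces of [H, Lemma 4.1].

### Step 5: the mapping property

Let $V$ be smooth and let $\psi:V\to\mathcal X$. We prove existence and uniqueness of a lift étale locally. On $V_K$ there is nothing to prove, so we work near a closed point of $V_k$, with $V$ connected. Then $V'$ is regular and connected. Since $U_K\to X$ is a torsor, any two maps $V'\to U$ lying over $\psi$ differ by a unique element of $H$.

*Existence.* By Abhyankar's lemma [SGA1, XIII.5.3], after passing to an étale neighbourhood the torsor $\psi^*U_K$ becomes trivial on $V'_K$. The resulting map $V'_K\to U_K$ extends to $w:V'\to U$, because $V'$ is normal and $U\to\mathcal X$ is finite. We have $w\circ\zeta=\rho(\zeta)\circ w$ for a unique homomorphism $\rho$. So $w\in W_\rho(V)$, and its image in $\mathcal Z(V)$ lifts $\psi$.

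*Uniqueness.* Two lifts come étale locally from points $(\rho_1,w_1)$ and $(\rho_2,w_2)$ of $W(V)$. Then $w_2=h\circ w_1$ for some $h$, which forces $\rho_2=h\rho_1h^{-1}$. So the lifts agree.

### Step 6: abelian groups

If $H$ is abelian, each $W_\rho/H$ has generic fibre $X$. Then $\mathcal Z$ is the scheme obtained by gluing these separated schemes along $X$.

Suppose $\mathcal Z$ is not separated. Then for some $\rho\neq\rho'$, the closure of the diagonal copy of $X$ in $(W_\rho/H)\times_R(W_{\rho'}/H)$ meets the special fibre. Hence there are a finite extension $R''$ of the discrete valuation ring $R'$ and points $w\in W_\rho(R'')$, $w'\in W_{\rho'}(R'')$ with the same image in $\mathcal X$.

Evaluating at $\tau\in R''$ gives two points of $U(R'')$ in one $H$-orbit. After translating $w'$, they are the same point $\xi$. Let $u$ be its reduction. Both $\rho$ and $\rho'$ take values in $H_u$, so $H_u\neq1$. Thus $u\notin W_1$, and both homomorphisms are nontrivial.

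Use Step 2 with $\Delta=H_u$, and let $b,b'$ be the two weight vectors. Normalize the valuation by $\operatorname{ord}\tau=1$. Then $\operatorname{ord}x_i(\xi)\ge\max(b_i,b_i')$. Since $f(x(\xi))=\pi$, some monomial of $f$ satisfies
$$\sum_i\nu_i\max(b_i,b'_i)\le d .$$
But $\langle b,\nu\rangle\ge d$ and $\langle b',\nu\rangle\ge d$. So $b_i=b_i'$ whenever $\nu_i>0$. For a generator $\zeta$ of $\Gamma$, the element $\rho(\zeta)\rho'(\zeta)^{-1}\ne1$ then fixes every variable of this monomial. This contradicts $(*)$. ∎

## 3. An equivariant Hensel lemma

A *$G$-ring* is an $O$-algebra with a semilinear $G$-action by ring automorphisms.

**Proposition 3.1.** *Let $B$ be a $G$-ring that is flat over $O$. Let $s\in B$ be a non-zero-divisor such that $sB$ is $G$-stable and $B=\varprojlim B/s^i$. Let $C$ be a smooth $B$-algebra with a compatible $G$-action. Then every equivariant $B$-algebra map $\phi:C\to B/st^c$ is congruent modulo $st^m$ to an equivariant $B$-algebra map $C\to B$.*

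Lifting $\phi$ directly meets obstructions in $H^1(G,-)$. We instead lift it to a larger ring, where the obstructions vanish, and then map that ring to $B$.

*Proof.* Let $P(z)=\prod_{g}(z-gt)\in R[z]$. Then $v(P(0))=e$ and $v(P'(gt))=\delta+e-1$. Let $G$ act through the coefficients on
$$E=L[z]\big/\bigl(P(z)-P(0)\bigr).$$
Evaluation at $z=0$ is an equivariant ring map $E\to L$. The Lagrange polynomials
$$\ell_g=\frac{P(z)}{(z-gt)\,P'(gt)}\qquad(g\in G)$$
form an $L$-basis of $E$. They satisfy
$$h\ell_g=\ell_{hg},\qquad \sum_g\ell_g=1,\qquad v(\ell_g(0))=-\delta .$$

For $g\ne h$, partial fractions and the relation $P(z)=P(0)$ give
$$\ell_g\ell_h=\frac{P(0)}{gt-ht}\left(\frac{\ell_g}{P'(ht)}-\frac{\ell_h}{P'(gt)}\right)\quad\text{in }E.$$
Both coefficients have valuation at least $e-(m+1)-(\delta+e-1)=-c$. Also $\ell_g^2=\ell_g-\sum_{h\neq g}\ell_g\ell_h$. So **all structure constants of $E$ in this basis lie in $t^{-c}O$.**

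Inside $B\otimes_OE$, put
$$J=\bigoplus_{g}st^cB\,\ell_g,\qquad A=B+J .$$
Then $J^2\subset sJ$, so $A$ is a $G$-ring and the $s^iJ$ are $G$-stable ideals. From $\sum\ell_g=1$ we get $B\cap J=st^cB$, hence $A/J=B/st^c$. Since $J$ is a finite free $B$-module, $A=\varprojlim A/s^iJ$.

Suppose $\phi$ has been lifted equivariantly to $A/s^iJ$. The ideal $M=s^iJ/s^{i+1}J$ is killed by $J$. So it has square zero and is a $C$-module through $\phi$. The basis $(\ell_g)$ decomposes it into $C$-submodules $M_g$ with $hM_g=M_{hg}$.

By smoothness, the lifts to $A/s^{i+1}J$ form a nonempty $G$-equivariant torsor under
$$\operatorname{Der}_B(C,M)=\bigoplus_g\operatorname{Der}_B(C,M_g).$$
The group $G$ permutes these summands simply transitively. So this $G$-module is induced and its $H^1$ vanishes. Hence an equivariant lift exists.

In the limit we obtain an equivariant map $C\to A$ lifting $\phi$. Evaluation at $z=0$ sends $J$ into $st^{c-\delta}B=st^mB$. It therefore defines an equivariant $B$-algebra map $A\to B$ that agrees with $A\to A/J$ modulo $st^m$. The composite $C\to A\to B$ is the required map. ∎

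By base change, the proposition applies to $B$-points of a smooth affine $G$-scheme over any $G$-ring that maps equivariantly to $B$.

**Proof of B(1).** The point lies in a $G$-stable affine open. Take $B=O$ and $s=t^{n-c}$, so that $st^m=t^{n-\delta}$. ∎

**Proof of B(2).** Write the two models as $\operatorname{Spec}C_1$ and $\operatorname{Spec}C_2$. Take $B=\widehat C_1$ and $s=t^{n-c}$. We get an equivariant map $\widehat C_2\to\widehat C_1$ that agrees with the given isomorphism modulo $t^{n-\delta}$, and in particular modulo $t$. Both rings are complete and $O$-flat, so this map is an isomorphism. Finally $(\widehat C_i)^G=\widehat{C_i^G}$, because $C_i$ is finite over $C_i^G$ and invariants commute with flat base change. ∎

## 4. The Serre invariant

### 4.1 Two lemmas

We use the following consequence of the change of variables formula [Seb, Lemme 7.1.3], as corrected in mixed characteristic in [NS].

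**Lemma 4.1.** *Let $\mathcal N\to\mathcal W$ be a morphism of smooth models of pure relative dimension that is an isomorphism on generic fibres. Suppose the image of $\mathrm{Gr}_\infty(\mathcal N)$ in $\mathrm{Gr}_\infty(\mathcal W)$ is the preimage of a constructible set $\Omega\subset\mathrm{Gr}_i(\mathcal W)$. Then $[\mathcal N_k]=[\Omega]$ in $\mathbf K$.*

*Proof.* The map on $\mathrm{Gr}_\infty$ is injective. The order of the Jacobian is a constant $a$ over each connected component of $\mathcal N_k$. The cited lemma says that, at a high level of truncation, the class of the cylinder over that component is $\mathbb L^a$ times the class of its image. Truncation maps of smooth schemes are affine space bundles. Sum over the components and set $\mathbb L=1$. ∎

**Lemma 4.2.** *If $\mathbf V\to Y$ is an equivariant vector bundle of constant rank on a smooth $G$-model, then $S(\mathbf V/G)=S(Y/G)$.*

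*Proof.* Let $\mathcal N\to Y/G$ be a smoothening. By (1) it gives an equivariant map $\mathcal N\otimes O\to Y$. Pull back the sheaf of sections of $\mathbf V$ and push it forward to $\mathcal N$. We obtain a vector bundle $\mathcal E$ on $\mathcal N$ with a linear $G$-action.

By Galois descent, $(\mathcal E_K)^G$ is a subbundle of $\mathcal E_K$ with total space $(\mathbf V/G)_K$. It defines a section over $\mathcal N_K$ of a Grassmann bundle of $\mathcal E$. The closure of this section is proper over $\mathcal N$. Replacing $\mathcal N$ by a smoothening of that closure, we may assume that $(\mathcal E_K)^G$ extends to a subbundle $\mathcal F\subset\mathcal E$.

For $y\in\mathcal N(\tilde R)$, the modules $y^*\mathcal F$ and $(y^*\mathcal E)^G$ are saturated in $y^*\mathcal E$ and agree after inverting $\pi$. So they are equal. By (1), the total space of $\mathcal F$ is a smoothening of $\mathbf V/G$. Its special fibre is a vector bundle over $\mathcal N_k$. ∎

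### 4.2 A deformation to the normal cone

Let $Y$ be affine and $n\ge1$. Let $\mu$ be a $G$-invariant variable, and define the $G$-ring
$$\mathcal A=O[\mu][u_g:g\in G]\Big/\Bigl(u_gu_h\ (g\ne h),\ \ \sum_gu_g-\mu t^n\Bigr),\qquad h(u_g)=(ht/t)^n\,u_{hg}.$$
It is spanned over $O[\mu]$ by $1$ and the $u_g$ with $g\ne1$. These elements form a basis, as one sees by sending $u_g$ to $\mu t^n$ times the $g$-th idempotent of $\prod_GO[\mu]$.

The Weil restriction
$$D=\operatorname{Res}_{\mathcal A/O[\mu]}(Y\otimes_O\mathcal A)$$
is a smooth affine $O[\mu]$-scheme with a semilinear $G$-action. Its formation commutes with base change [BLR, §7.6]. Write $D_0$ and $D_1$ for its fibres at $\mu=0$ and $\mu=1$. We need three facts.

**(a)** For $a\in\{0,1\}$, the family $D$ modulo $(\mu-a)t^n$ is equivariantly the constant family with fibre $D_a$. This holds because $\mu$ enters the presentation of $\mathcal A$ only through $\mu t^n$. In particular, $D_0\cong D_1$ modulo $t^n$.

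**(b)** At $\mu=0$ the algebra is $O\oplus I$ with $I^2=0$. So $D_0$ is the equivariant vector bundle $T_{Y/O}\otimes_OI$ over $Y$.

**(c)** At $\mu=1$ the algebra is the ring of tuples in $\prod_GO$ whose entries are congruent modulo $t^n$. So for every flat $R$-algebra $B$,
$$D_1(B\otimes O)^G=\{\,y\in Y(B\otimes O):\ gy\equiv y\ \bmod t^n\text{ for all }g\,\},$$
where $y$ corresponds to the tuple $(gy)_g$.

### 4.3 Proof of B(3)

Both sides satisfy inclusion–exclusion for covers by $G$-stable opens, so we may assume that $Y$ is affine. By (b) and Lemma 4.2, and then by (a) and B(2),
$$S(Y/G)=S(D_0/G)=S(D_1/G).$$

Let $\mathcal N$ be a smoothening of $D_1/G$, and let $\mathcal W=\operatorname{Res}_{O/R}Y$, which is smooth over $R$. By (1) and (c), there is a morphism $\mathcal N\to\mathcal W$ that is an isomorphism on generic fibres. For every $\tilde R$, it identifies $\mathcal N(\tilde R)$ with the points of $\mathcal W(\tilde R)=Y(\tilde R\otimes O)$ that are fixed modulo $t^n$.

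Choose $i$ with $ei\ge n$. We have $\mathrm{Gr}_i(\mathcal W)=\mathrm{Gr}_{ei}(Y)$ by comparing functors of points. In mixed characteristic we use this only after perfection, which does not change classes in $\mathbf K$.

Lemma 4.1 now applies with $\Omega$ the preimage of $F_n(Y)$ in $\mathrm{Gr}_{ei}(Y)$. This is an iterated affine space bundle over $F_n(Y)$. Hence $S(D_1/G)=[\Omega]=[F_n(Y)]$. ∎

## 5. Fixed points at the threshold: proof of B(4)

By (1), an $R$-point of $Y/G$ gives a point of every $F_n(Y)$. If $c=0$, the converse follows from B(1).

So assume that $c>0$, hence $m\geq1$, and that $Y(O/t^c)^G\neq\emptyset$. We may assume that $Y$ is affine. Form $D=\operatorname{Spec}C$ as in §4.2 with $n=c$. Lifting the given point to $Y(O)$ yields, by (c), a point $w\in D_1(O)^G$. We transport this fixed point from $\mu=1$ to $\mu=0$ through the generic point of the line.

**Near $\mu=1$.** By (a), $w$ defines a constant fixed section of $D$ modulo $(\mu-1)t^c$. Apply Proposition 3.1 to $O[[\mu-1]]$ with $s=\mu-1$. We get an equivariant $O[\mu]$-algebra map
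$$\alpha:C\to O[[\mu-1]].$$
Since $m\ge1$, it agrees with the constant section modulo $t$. So $\mathfrak p=\alpha^{-1}\bigl((t)\bigr)$ is a $G$-stable ideal with $C/\mathfrak p=k[\mu]$.

**Near $\mu=0$.** Let $B$ be the completion of $C$ at the maximal ideal $(\mathfrak p,\mu)$. It is a $\mu$-adically complete $G$-ring, flat over $O[\mu]$. By (a) and (b), $D$ modulo $\mu t^c$ maps equivariantly to $Y$. Thus $Y(B/\mu t^c)^G\ne\emptyset$. Proposition 3.1 with $s=\mu$ gives
$$Y(B)^G\neq\emptyset .$$

**A common extension.** The ring $\Lambda=R[[\mu]]\otimes_{R[\mu]}R[[\mu-1]]$ is $R$-flat, and
$$\Lambda/\pi=k((\mu))\otimes_{k(\mu)}k((\mu-1)).$$
This ring is nonzero. It is reduced because $k((\mu))$ is separable over $k(\mu)$.

Localize $\Lambda$ at a prime minimal over $\pi$, and complete $\pi$-adically. The result is a complete unramified extension $\tilde R$ that receives $R[\mu]$-algebra maps from both $R[[\mu]]$ and $R[[\mu-1]]$. Put $\tilde O=\tilde R\otimes_RO$.

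The map $\alpha$ induces compatible equivariant maps $C/\mathfrak p^j\to\tilde O/t^j$. Each $C/\mathfrak p^j$ is a finite $R[\mu]$-module. We therefore obtain an equivariant $O$-algebra map
$$B=\varprojlim_j\ (C/\mathfrak p^j)\otimes_{R[\mu]}R[[\mu]]\longrightarrow\tilde O .$$
Hence $(Y/G)(\tilde R)=Y(\tilde O)^G\neq\emptyset$.

A smoothening $\mathcal N$ of $Y/G$ thus has an $\tilde R$-point, so $\mathcal N_k\neq\emptyset$. Since $k$ is algebraically closed and $\mathcal N$ is smooth, $\mathcal N(R)\ne\emptyset$. ∎

## 6. Proof of Theorem C

Assume that $L/K$ is wild. We use the formula [S1, III §3, Proposition 7]
$$\operatorname{Tr}_{L/K}(t^jO)=\pi^{\lceil(j+\delta)/e\rceil}R .\tag{4}$$
On an affine space with coordinates $(x_g)_{g\in G}$, let $G$ act on points by $(hx)_{hg}=h(x_g)$. The fixed points are the tuples $x_g=g(x)$.

### Proof of C(1)

Put $a=\lceil\delta/e\rceil\ge1$. With two invariant coordinates $y,z$, let
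$$Y=\Bigl\{\sum_gx_g=\pi^{a-1}yz\Bigr\}\cong\mathbb A_O^{e+1}.$$
By (4), $O$ has an $R$-basis whose first vector has trace $\pi^a$ and whose other vectors have trace $0$. By (1), for smooth $V$ we get
$$(Y/G)(V)=\bigl(\{yz=\pi w\}\times\mathbb A^{e-1}\bigr)(V).$$

Let $V_1$ and $V_2$ be the affine spaces over $R$ with coordinates $(y/\pi,z)$ and $(y,z/\pi)$ respectively, together with the last $e-1$ coordinates. Both map dominantly to $Y/G$, and their zero sections have the same image.

Suppose $\mathcal Z\to Y/G$ has Hartmann's properties. Then $V_1$ and $V_2$ map to $\mathcal Z$, and their zero sections give the same $R$-point of $\mathcal Z$. In the henselian local ring of $\mathcal Z$ at the closed point of this section, $\pi$ is prime and $yz=\pi w$. So $\pi$ divides $y$ or $z$ there.

But $\pi$ does not divide $z$ at the origin of $V_1$, and it does not divide $y$ at the origin of $V_2$. This is a contradiction. ∎

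### A tower

Choose a subgroup $H\subset G_m$ of order $p$. Write $\operatorname{Tr}_H$ and $\operatorname{N}_H$ for the trace and norm of $L/L^H$. This extension has $\delta$-invariant $(p-1)m$. Note also that $c\ge pm$.

Put $r=m+1$. In the affine space with coordinates $x_{i,g}$, for $0\le i\le r$ and $g\in G$, define $T$ by
$$\sum_{h\in H}x_{i-1,gh}=\prod_{h\in H}x_{i,gh}\qquad(1\le i\le r,\ \ gH\in G/H).$$
Solving successively for $i=r,\dots,1$ shows that $T$ is an affine space over $O$, with all the $x_{r,g}$ among its free coordinates.

Let $c\le n\le\infty$, with $O/t^\infty=O$. The set $T(O/t^n)^G$ consists of the tuples $(x_0,\dots,x_r)$ in $O/t^n$ satisfying
$$\operatorname{Tr}_H(x_{i-1})=\operatorname N_H(x_i)\qquad(1\le i\le r).\tag{5}$$

Put $b_i=m-\lfloor m/p^i\rfloor$. Then $b_0=0$, $b_i\ge1$ for $i\ge1$, and $b_{r-1}=b_r=m$. Formula (4) for $L/L^H$ says that
$$\operatorname{Tr}_H(t^{b_{i-1}}O)=\{x\in L^H:\ v(x)\ge pb_i\}.$$
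Since $v(\operatorname N_Hx)=p\,v(x)$ and $pb_i\le n$, this has two consequences.

* **(i)** Every solution of (5) has $x_i\in t^{b_i}O/t^n$, by induction on $i$.
* **(ii)** For every $x_i\in t^{b_i}O/t^n$, the solutions $x_{i-1}\in t^{b_{i-1}}O/t^n$ of the $i$-th equation form a torsor under the kernel of $\operatorname{Tr}_H$ on that module.

### Proof of C(2)

Choose $\beta\in L$ with $v(\beta)=1-c$. Define $Y\subset T$ by
$$\sum_g\frac{g\beta}{\beta}\,x_{r,g}=\frac1\beta .$$
This is a $G$-stable affine space over $O$, and the origin is a point of $Y(O/t^{c-1})^G$.

A point of $Y(O)^G$ would satisfy $\operatorname{Tr}_{L/K}(\beta x_r)=1$. By (i) and (4), this trace has valuation at least $1-c+m+\delta=1$. So $Y(O)^G=\emptyset$. ∎

### Proof of C(3)

Now choose $\beta$ with $v(\beta)=-c$. Consider the $G$-stable hypersurface in $T$ given by
$$\sum_g\frac{g\beta}{\beta}\,(x_{r,g}-x_{r-1,g})=0 .\tag{6}$$
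It contains the linear space $\Sigma\subset T_k$ on which $x_{i,g}=0$ for all $i\geq1$.

Along $\Sigma$, the products in the equations of $T$ have zero differential, while (6) involves the $dx_{r,g}$ with unit coefficients. So the hypersurface is smooth over $O$ along $\Sigma$. Let $Y$ be the connected component of its smooth locus that contains $\Sigma$. It is a quasi-affine smooth $G$-model. By (i), it contains all fixed points of the hypersurface modulo $t^n$ for $n\ge c$.

On fixed points, (6) reads
$$\beta^{-1}\operatorname{Tr}_{L/K}\bigl(\beta(x_r-x_{r-1})\bigr)\equiv0\pmod{t^n}.$$
Write $x_j\equiv\xi_jt^m\pmod{t^{m+1}}$ for $j=r-1,r$, with $\xi_j\in k$. By (4), this condition is automatic for $n=c$. For $n=c+1$ it is equivalent to $\xi_r=\xi_{r-1}$.

For $n=c+1>pm$, the last equation of (5) gives $\xi_{r-1}=\lambda\xi_r^p$ with a constant $\lambda\in k^\times$. Indeed, by (4) for $L/L^H$, the map $\operatorname{Tr}_H$ induces an isomorphism between the $m$-th graded pieces of $O$ and $O^H$.

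So $x_r$ ranges over the affine space $t^mO/t^c$ when $n=c$. When $n=c+1$, it ranges over the $p$ disjoint affine spaces defined by $\xi_r=\lambda\xi_r^p$.

By (ii), the other coordinates range successively over torsors under fixed $R$-modules of finite length. Up to perfection, these modules are iterated extensions of $\mathbb G_a$. So the torsors do not change the $\ell$-adic Euler characteristic $\chi_c$, and
$$\chi_c(F_c(Y))=1,\qquad\chi_c(F_{c+1}(Y))=p .$$
The Euler characteristic factors through $\mathbf K$ [NS], and $S(Y/G)=[F_{c+1}(Y)]$ by B(3). Hence $S(Y/G)\neq[F_c(Y)]$. ∎
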